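\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate,1]{label={(\roman*)}}
\numberwithin{equation}{section}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\aff}{\mathrm{aff}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\Corr}{\mathbb{C}\mathrm{orr}}
\newcommand{\PrL}{\mathrm{Pr}^{\mathrm{L}}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Cat}{Cat}
\DeclareMathOperator{\CAlg}{CAlg}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\PSh}{PSh}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\Fact}{Fact}
\DeclareMathOperator{\Pull}{Pull}
\DeclareMathOperator{\diag}{diag}
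\DeclareMathOperator{\ac}{ac}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sm}{Sm}
\DeclareMathOperator{\Pres}{Pres}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Vect}{Vect}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\SH}{SH}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator*{\colim}{colim}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

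\title{Fundamental classes and the coherent six operations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a six functor formalism on derived schemes which satisfies Zariski descent, Poincar\'e duality and $\A^1$-invariance extends to a coherent formalism of six operations in the sense of Hoyois, and that the space of extensions is contractible. The extension is a lax symmetric monoidal functor on an $(\infty,2)$-category of spans labeled by algebraic $K$-theory, whose $2$-morphisms encode the Gysin maps of all quasi-smooth morphisms. This applies to stable motivic homotopy theory. Without $\A^1$-invariance, we show that quasi-smooth morphisms still carry a unique coherent system of fundamental classes.\par
The geometric input is that a chain of quasi-smooth morphisms of affine derived schemes has a contractible category of presentations by chains of smooth schemes.
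\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Let $\mc D$ be a six functor formalism on derived schemes, such as the stable motivic homotopy category $\SH$. Intersection theory in $\mc D$ rests on two structures which are not among the six operations. The first is a family of invertible objects $\Th(\xi)\in\mc D(X)$ indexed by $\xi\in K(X)$. The second is a \emph{fundamental class}
\[
\tau_q : q_!\Th(L_q)\longrightarrow 1
\]
for each quasi-smooth morphism $q$ with cotangent complex $L_q$. These classes give rise to Gysin maps and virtual classes, and up to homotopy they respect composition, base change and products. To express all the higher compatibilities at once, Hoyois \cite{Hoy} proposed a symmetric monoidal $2$-category $\Xi$ whose
\begin{itemize}
\item objects are derived schemes
\item morphisms are spans $X\xleftarrow{f}(Z,\xi)\xrightarrow{g}Y$ with $g$ locally of finite type and $\xi\in K(Z)$
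\item $2$-morphisms $(Z,\xi)\to(Z',\xi')$ are spans $Z\xleftarrow{p}T\xrightarrow{q}Z'$ over $X\times Y$ with $p$ proper and $q$ quasi-smooth, together with a path $p^\ast\xi\simeq q^\ast\xi'+L_q$ in $K(T)$.
\end{itemize}
Composites and tensor products are formed as for spans, with external sums of the labels. He calls a lax symmetric monoidal functor $\Xi\to\PrL$ a \emph{coherent formalism of six operations}.

Fisher \cite{Fis} recently realized a $1$-categorical form of this proposal on an arbitrary geometric setup. His labels lie in the $K$-theory of retractive objects $X\to e\to X$ with cohomologically smooth projection. Three things separate that result from a functor on $\Xi$. The labels are not algebraic $K$-theory classes. The monoidal structure is announced without proof. Most seriously, there are no non-invertible $2$-morphisms, and so no Gysin maps for singular morphisms.

In this paper, we construct the functor on all of $\Xi$ and show that it is unique. The idea is simple. For a morphism $q$ between smooth schemes, $q^!1$ is invertible and the fundamental class is the counit $q_!q^!1\to1$, so there is nothing to choose. Every quasi-smooth morphism is locally a base change of such a $q$. We prove that the choice of this presentation is contractible, for whole chains of morphisms at a time.

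\subsection{Main results}

Fix a quasi-compact and quasi-separated derived scheme $S$. Let $\mc C$ be the category of quasi-separated derived $S$-schemes, $E$ the class of morphisms locally of finite type, and $Q\subseteq E$ the class of quasi-smooth morphisms. For a lax symmetric monoidal functor $\mc D:\Span(\mc C,E)\to\PrL$, we consider three conditions.
\begin{enumerate}[label=(D\arabic*)]
\item \emph{(Descent)} The presheaf $X\mapsto\mc D(X)$ is a Zariski sheaf.
\item \emph{(Poincar\'e duality)} Smooth morphisms are cohomologically smooth \cite[Definition 5.1]{Sch}. That is, for $f$ smooth, $f^!1$ is invertible and commutes with base change, and $f^!1\otimes f^\ast\to f^!$ is an equivalence.
\item \emph{(Homotopy invariance)} Each pullback $\mc D(X)\to\mc D(X\times\A^1)$ is fully faithful.
\end{enumerate}
Let $\Corr$ be the usual symmetric monoidal $2$-category of correspondences \cite{GR,CLL}. Its underlying category is $\Span(\mc C,E)$, and a $2$-morphism from a span $Z$ to a span $Z'$ is a proper map $Z'\to Z$ of spans. A functor on $\Corr$ thus also records the adjunctions $p^\ast\dashv p_!$ for proper $p$. Labeling spans by $0$ gives a functor $\Corr\to\Xi$.

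\begin{maintheorem}[Corollaries \ref{cor:main} and \ref{cor:SH}]\label{thm:A}
Let $\mc D:\Corr\to\PrL$ be a lax symmetric monoidal functor satisfying \textup{(D1)--(D3)}. Then the space of extensions of $\mc D$ to a lax symmetric monoidal functor $\Xi\to\PrL$ is contractible. The extension has the following form.
\begin{enumerate}
\item A labeled span $X\xleftarrow{f}(Z,\xi)\xrightarrow{g}Y$ is sent to $g_!(f^\ast(-)\otimes\Th(\xi))$, where $\Th:K\to\Pic\mc D$ is a map of presheaves of $\mathbb E_\infty$-groups.
\item If $M$ is finite locally free, then $\Th(M)\simeq s^\ast\pi^!1$, where $\pi$ and $s$ are the projection and the zero section of $\Spec\Sym M$.
\item A $2$-morphism $Z\xleftarrow{p}T\xrightarrow{q}Z'$ acts by the unit $\id\to p_!p^\ast$ followed by a class $\tau_q:q_!\Th(L_q)\to1$. If $q$ is smooth, or is a morphism of smooth $S$-schemes, then $\tau_q$ is adjoint to an equivalence $\Th(L_q)\simeq q^!1$.
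\end{enumerate}
In particular, $\SH$ underlies a unique coherent formalism of six operations.
\end{maintheorem}

Homotopy invariance is used only to express the twists in terms of the cotangent complex. The classes themselves exist without it. Define a \emph{class} on $q:X\to Y$ to be an invertible object $\omega\in\mc D(X)$ together with a map $q_!\omega\to1$. A \emph{coherent system of fundamental classes} assigns a class to each $q\in Q$, compatibly with composition, base change and products up to coherent homotopy (Definition \ref{def:system}).

\begin{maintheorem}[Theorem \ref{thm:classes}]\label{thm:B}
If $\mc D:\Span(\mc C,E)\to\PrL$ satisfies \textup{(D1)} and \textup{(D2)}, then the space of coherent systems of fundamental classes is contractible.
\end{maintheorem}

No normalization is imposed, and we assume neither localization sequences nor blow-up excision.

In this generality we can also classify extensions. Let $K^Q(X)$ be the $K$-theory of retractive schemes $X\to e\to X$ with quasi-smooth projection. This is the construction of \cite{Fis} for the pair $(\mc C,Q)$; related groups first appeared in \cite{DK}. Each $q:X\to Y$ in $Q$ has a tangent object $T_q=(X\to X\times_YX\to X)$. For a map $c:K^Q\to G$ of presheaves of $\mathbb E_\infty$-groups, we construct a $2$-category $\Xi^G$ with the same description as $\Xi$, but with $G$ and $c(T_q)$ in place of $K$ and $L_q$.

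\begin{maintheorem}[Theorem \ref{thm:classification}]\label{thm:C}
Let $\mc D:\Corr\to\PrL$ be a lax symmetric monoidal functor satisfying \textup{(D1)} and \textup{(D2)}. There is a canonical map $\omega:K^Q\to\Pic\mc D$, and the space of lax symmetric monoidal extensions of $\mc D$ to $\Xi^G$ is equivalent to the space of factorizations of $\omega$ through $c$. In particular, $\mc D$ extends uniquely to $\Xi^{K^Q}$.
\end{maintheorem}

\begin{remark}
We take the description of $\Xi$ above as a specification, and construct a symmetric monoidal $2$-category which meets it (Proposition \ref{prop:homs}). All schemes are assumed quasi-separated, and we do not treat algebraic stacks.
\end{remark}

\subsubsection{A result of independent interest}

Call a map $T\to U$ between chains $T_0\to\dots\to T_n$ and $U_0\to\dots\to U_n$ of quasi-smooth morphisms \emph{transversal} if every $T_i\to U_i\times_{U_n}T_n$ is \'etale.

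\begin{maintheorem}[Theorem \ref{thm:pres}]\label{thm:D}
Suppose that $S$ and all the $T_i$ are affine. Then the category of transversal maps from $T$ to chains of smooth affine $S$-schemes is weakly contractible.
\end{maintheorem}

\subsection{Fundamental classes in the literature}

\subsubsection{Motivic homotopy theory}
D\'eglise--Jin--Khan \cite{DJK} constructed fundamental classes in $\SH$ for smoothable local complete intersection morphisms, and Khan \cite{Kha19} treated quasi-smooth morphisms. These works prove the compatibilities up to homotopy; see Remark \ref{rem:compare} for the relation to our classes. D\'eglise--Feld--Jin \cite{DFJ} obtain homotopy coherent composition of Gysin maps in the $\A^1$-invariant setting from higher deformation spaces. We know of no earlier construction of a functor on $\Xi$ which extends $\SH$.

\subsubsection{Theories without homotopy invariance}
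Tang \cite{Tan} constructs Gysin maps for quasi-smooth closed immersions from blow-up excision. He proves compatibility with a composite of two maps and leaves longer chains to future work. His hypotheses differ from those of Theorem \ref{thm:B}, as he does not require exceptional functors.

\subsubsection{Extension from smooth schemes}
Bhatt and Lurie observed that connective $K$-theory is left Kan extended from smooth algebras, and Mathew gave a general criterion for this property \cite[Appendix A]{EHKSY}. The hypercover argument in Proposition \ref{prop:poly} is adapted from that criterion. Spans labeled by cotangent complexes were introduced by Elmanto--Hoyois--Khan--Sosnilo--Yakerson; see \cite[Appendix B]{EHKSY}.

\medskip
\noindent\textbf{Outline.} Section \ref{sec:prelim} collects categorical tools, and Section \ref{sec:pres} proves Theorem \ref{thm:D}. In Section \ref{sec:labels} we describe labeled spans by presheaves on chains. Section \ref{sec:classes} proves Theorem \ref{thm:B}, and Section \ref{sec:thom} compares $K^Q$ with algebraic $K$-theory. In Section \ref{sec:xi} we construct $\Xi^G$ and deduce Theorems \ref{thm:A} and \ref{thm:C}.

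\medskip
\noindent\textbf{Notation and conventions.}
\begin{itemize}
\item Category means $\infty$-category, and $2$-category means $(\infty,2)$-category. We write $|\mc A|$ for the classifying space of a category and $\ac$ for the left adjoint of the Rezk nerve. A functor is a \emph{weak equivalence} if it induces an equivalence on classifying spaces.
\item Rings are animated and schemes are derived. A ring map is \emph{surjective} if it is so on $\pi_0$. Products of schemes are taken over $S$.
\item A morphism is \emph{quasi-smooth} if it is locally of finite presentation and its cotangent complex has homological Tor-amplitude in $[0,1]$. Finite type and properness refer to classical truncations.
\item We bound the size of the schemes in $\mc C$ by an inaccessible cardinal, so that $\mc C$ is small. We take $\Cat$ in a universe large enough to contain presentable categories.
\end{itemize}

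\section{Categorical preliminaries}\label{sec:prelim}

\subsection{Fractions}

Call a wide subcategory $W\subseteq\mc A$ \emph{admissible} if it is left-cancellable and base changes of its morphisms exist and lie in $W$. Then each $W_{/a}$ has finite limits, and by the calculus of fractions \cite[\S7.2]{Cis} we have a filtered colimit formula
\begin{equation}\label{eq:fractions}
\map_{\mc A[W^{-1}]}(a,b)\simeq\colim_{a'\in(W_{/a})^\op}\map_{\mc A}(a',b).
\end{equation}
Say that $r:\mc B\to\mc A$ is \emph{surjective on slices} if every $\mc B_{/b}\to\mc A_{/rb}$ is essentially surjective.

\begin{lemma}\label{lem:fractions}
\leavevmode
\begin{enumerate}
\item Let $W\subseteq\mc A$ be admissible. Let $\mc A_0\subseteq\mc A$ be a full subcategory which is closed under pullbacks along morphisms of $W\cap\mc A_0$. If every object of $\mc A$ receives a morphism in $W$ from an object of $\mc A_0$, then $\mc A_0\to\mc A$ is a weak equivalence.
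\item Let $\mc A'\to\mc A\leftarrow\mc A''$ be pullback-preserving functors between categories with pullbacks, both surjective on slices. Then $|\mc A'\times_{\mc A}\mc A''|\simeq|\mc A'|\times_{|\mc A|}|\mc A''|$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), let $a\in\mc A_0$. Every object of the cofiltered category $W_{/a}$ receives a map from the full subcategory $(W\cap\mc A_0)_{/a}$, so this subcategory is coinitial. By \eqref{eq:fractions}, the induced functor between the localizations is fully faithful. It is essentially surjective by hypothesis.

For (ii), put $\mc B=\mc A'\times_{\mc A}\mc A''$. Each of its three projections $r$ preserves pullbacks and is surjective on slices. We claim that the induced functor on slices over $b\in\mc B$ is coinitial. Fix $v\to rb$, and consider a finite diagram of pairs $(b_k\to b,\ rb_k\to v)$. Let $b'$ be the limit of the $b_k$ over $b$, and let $v'$ be the limit of the $rb_k$ over $v$. A lift of $v'\to rb'$ to $\mc B_{/b'}$ is a cone on the diagram. The comma category is therefore cofiltered, which proves the claim.

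Now apply \eqref{eq:fractions} with all morphisms inverted. Since filtered colimits commute with pullbacks, the comparison map is fully faithful. A point of its target is given by objects $a'$, $a''$ and a span between their images in $\mc A$. Lifting the two legs to $\mc A'_{/a'}$ and $\mc A''_{/a''}$ shows that this point comes from $\mc B$.
\end{proof}

\subsection{Gluing}

For a category $\mc X$ with a factorization system, we call the left class \emph{backward} and the right class \emph{forward}. Let $\Fact\mc X$ be the bisimplicial space of grids $[n]\times[m]\to\mc X$ which are forward in the first variable and backward in the second. We use the following three results.

\begin{theorem}[Juran \cite{Jur}]\label{thm:juran}
The functor $\Fact$ is fully faithful. Its image consists of those $Y$ for which all $Y(n,-)$ and $Y(-,m)$ are complete Segal spaces and each last vertex map $Y(n,-)\to Y(0,-)$ is a left fibration.
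\end{theorem}

A map $Y\to Z$ of simplicial spaces is a \emph{right fibration} if the last vertex induces equivalences $Y_n\simeq Z_n\times_{Z_0}Y_0$.

\begin{theorem}[Rasekh \cite{Ras}]\label{thm:rasekh}
The functor $\ac$ is an equivalence from right fibrations over a simplicial space $Z$ to right fibrations over the category $\ac Z$. Its inverse is pullback.
\end{theorem}

Let $\Pull(\mc A;W_1,W_2)$ be the bisimplicial space of grids of Cartesian squares in $\mc A$ whose arrows lie in $W_1$ in the first variable and in $W_2$ in the second.

\begin{theorem}[Liu--Zheng {\cite[Theorem 5.4]{LZ}}]\label{thm:LZ}
Let $\mc A$ have pullbacks and let $W_1,W_2\subseteq\mc A$ be admissible. Suppose that every morphism factors as a morphism of $W_2$ followed by one of $W_1$, and that every morphism of $W_1\cap W_2$ is truncated. Then $\ac\diag\Pull(\mc A;W_1,W_2)\to\mc A$ is an equivalence.
\end{theorem}

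Liu and Zheng state this for the bisimplicial \emph{set} of grids in a quasi-category. To get the form above, apply their statement to the quasi-category of strings of $m$ equivalences in $\mc A$ and take the colimit over $[m]\in\Delta^\op$.

\subsection{Presheaves on simplicial categories}

Let $\mc A_\bullet$ be a simplicial symmetric monoidal category. We write $\PSh(\mc A_\bullet)$ for the category of simplicial categories over $\mc A_\bullet$ which are levelwise right fibrations. Equivalently, an object is a family of presheaves $P_n\in\PSh(\mc A_n)$ with coherent maps $(\alpha^\ast)_!P_n\to P_m$ for $\alpha:[m]\to[n]$. It is also the same as a presheaf on the Cartesian unstraightening of $\mc A_\bullet$.

We give $\PSh(\mc A_\bullet)$ the levelwise Day convolution. Its commutative algebras, which we just call \emph{algebras}, are the simplicial symmetric monoidal categories over $\mc A_\bullet$ which are levelwise right fibrations. The terminal object $\ast$ is an algebra, though in general it is not the unit. A morphism $i:\mc A_\bullet\to\mc B_\bullet$ induces a symmetric monoidal functor $i_!$, computed levelwise, which is left adjoint to restriction.

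\subsection{Day convolution for $2$-categories}\label{subsec:day}

Let $\mathbb B$ be a symmetric monoidal $2$-category. The $2$-category $\Fun(\mathbb B,\Cat)$ carries a Day convolution whose commutative algebras are the lax symmetric monoidal functors. The Yoneda embedding $X\mapsto h^X=\mathbb B(X,-)$ is symmetric monoidal, and it exhibits $\Fun(\mathbb B,\Cat)$ as the free presentably symmetric monoidal $\Cat$-module on $\mathbb B^\op$. See \cite{Hin} for enriched Day convolution.

We also need two results of \cite{GHN} for a category $\Gamma$. The Cartesian unstraightening of $N:\Gamma^\op\to\Cat$ is the coend $\int^{x}N(x)\times\Gamma_{/x}$. The target functor $\Fun([1],\Gamma)\to\Gamma$ is the free coCartesian fibration on $\id_\Gamma$.

\section{Smooth presentations}\label{sec:pres}

\subsection{Chains}

\begin{definition}
An \emph{$n$-chain} is a diagram $T=(T_0\to\dots\to T_n)$ of quasi-smooth morphisms. A map of chains $\varphi:T\to U$ is \emph{transversal} if $\varphi_i^\ast L_{U_i/U_j}\to L_{T_i/T_j}$ is an equivalence for all $i\le j$. We denote by
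\begin{itemize}
\item $\Tr_n$ the category of $n$-chains in $\mc C$ and transversal maps
\item $\Ch_n\subseteq\Tr_n$ the wide subcategory of Cartesian maps
\item $\Sm_n\subseteq\Tr_n$ the full subcategory of chains of smooth $S$-schemes.
\end{itemize}
A superscript $\aff$ means that all the $T_i$ are affine.
\end{definition}

All three are simplicial symmetric monoidal categories under the levelwise product. A map is transversal if and only if every $T_i\to U_i\times_{U_n}T_n$ is \'etale. Transversal maps are left-cancellable, and $\Tr_n$ has pullbacks, which are computed levelwise. Note that any morphism between smooth $S$-schemes is quasi-smooth.

The goal of this section is the following theorem.

\begin{theorem}\label{thm:pres}
Let $S=\Spec k$ and $T\in\Tr_n^\aff$. Then the comma category $T\downarrow\Sm_n^\aff$ is weakly contractible.
\end{theorem}

We first treat presentations in which only the last term $U_n$ is required to be smooth, and then deal with the other terms. Until the proof is complete, all schemes are affine over $k$.

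\subsection{Lifting and patching}

For a ring $R$, let $\mc E(R)$ be the category of affine $n$-chains ending in $\Spec R$ and levelwise \'etale maps over $R$. It has pullbacks, and base change in $R$ preserves them.

\begin{lemma}\label{lem:lift}
Let $R'\to R$ be surjective.
\begin{enumerate}
\item For every quasi-smooth $R$-algebra $B$ there is an \'etale $R$-morphism $\Spec B\to Z\times_{R'}R$, where $Z$ is the derived zero locus of a section of a vector bundle on a smooth affine $R'$-scheme.
\item The functor $\mc E(R')\to\mc E(R)$ is essentially surjective and surjective on slices.
\item If $R''\to R$ is also surjective, then $\mc E(R'\times_RR'')\simeq\mc E(R')\times_{\mc E(R)}\mc E(R'')$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), choose a surjection $R[x]\to B$, where $x$ is a finite list of variables. Then $L_{B/R[x]}\simeq N[1]$ with $N$ finite projective. By \cite[Tag 07M5]{Stacks}, the surjection $R'[x]\to B$ factors through an \'etale $R'[x]$-algebra $C'$ over which $N$ lifts to a finite projective module $M'$. Let $C$ and $M$ be the base changes of $C'$ and $M'$ to $R$, and let $I=\fib(C\to B)$. We have $\pi_0(I\otimes_CB)\cong\pi_0N$, so $M\to N$ lifts to a map $M\to I$. This gives a morphism from $\Spec B$ to the derived zero locus of $M\to C$. It is an equivalence on cotangent complexes relative to $C$, and is therefore \'etale. Lift $M\to C$ to $M'\to C'$ and let $Z$ be its zero locus.

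For (ii), \'etale algebras lift along surjections \cite[Tag 04D1]{Stacks}. Together with (i), this shows that quasi-smooth algebras lift as well. Both assertions follow by lifting one term at a time, starting from the end of the chain.

For (iii), Milnor patching identifies connective modules over $R'\times_RR''$ with compatible pairs of connective modules \cite[Theorem 16.2.0.2]{SAG}. The same holds for algebras, since the unit and counit of the patching adjunction are computed on underlying modules. A compatible pair of compact algebras is compact, so finite presentation can be checked over $R'$ and $R''$. The same is true of the Tor-amplitude and the vanishing of a perfect cotangent complex, because $\Spec R'\sqcup\Spec R''\to\Spec(R'\times_RR'')$ is surjective.
\end{proof}

\subsection{Presentations over affine spaces}

Let $\Pres(T)$ be the full subcategory of $(\Tr_n^\aff)_{T/}$ on those $T\to U$ for which $U_n$ is the spectrum of a polynomial $k$-algebra. We allow infinitely many variables.

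\begin{proposition}\label{prop:poly}
The category $\Pres(T)$ is weakly contractible for every affine chain $T$.
\end{proposition}
\begin{proof}
Write $T_n=\Spec A$. For a $k$-algebra $R$ with a map to $A$, set
\[
\Def(R)=\mc E(R)\times_{\mc E(A)}\mc E(A)_{T/},\qquad d(R)=|\Def(R)|.
\]
Then $d(A)\simeq\ast$, since $\Def(A)$ has an initial object. By Lemma \ref{lem:lift}(ii), $d$ takes surjections to $\pi_0$-surjections. By Lemmas \ref{lem:lift}(ii), (iii) and \ref{lem:fractions}(ii), it preserves pullbacks of pairs of surjections.

Let $\mathrm{Poly}_{/A}$ be the category of polynomial $k$-algebras with a map to $A$. The functor $\Pres(T)\to(\mathrm{Poly}_{/A})^\op$ is a Cartesian fibration with fibers $\Def(R)$. Hence
\[
|\Pres(T)|\simeq\colim_{R\in\mathrm{Poly}_{/A}}d(R).
\]
Choose a hypercover $A_\bullet\to A$ by polynomial algebras \cite[\S7.2.1]{HA}. For a subcomplex $J\subseteq\Delta^m$, let $A(J)$ be the limit over $A$ of $A_\bullet$ along the simplices of $J$. The hypercover condition implies that $A(J')\to A(J)$ is surjective whenever $J\subseteq J'$. Every $J$ is empty, a simplex, or a union of two smaller subcomplexes, so by induction $d$ preserves the limit $A(J)$. Taking $J=\partial\Delta^m$, we find that $d(A_\bullet)$ is a hypercover of the point. Thus $|d(A_\bullet)|\simeq\ast$.

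For $R\in\mathrm{Poly}_{/A}$, the functor $\map_{/A}(R,-)$ has the same three properties as $d$. So $|\map_{/A}(R,A_\bullet)|\simeq\ast$ as well. This says that $A_\bullet:\Delta^\op\to\mathrm{Poly}_{/A}$ is cofinal, and the result follows.
\end{proof}

\subsection{Smoothness of the total spaces}

By finite presentation, an affine chain $U$ over a polynomial algebra has the form $U^0\times\A^I$, where $U^0$ is a chain over a finite dimensional affine space. Call a point $u\in U_i$ \emph{regular} if $\pi_1(L_{U_i/k}\otimes\kappa(u))=0$. This means that $U_i^0$ is smooth over $k$ at the image of $u$, so it is an open condition. We define full subcategories
\[
\Pres^\ex(T)\subseteq\Pres^\reg(T)\subseteq\Pres^\circ(T)\subseteq\Pres(T)
\]
as follows. In $\Pres^\circ$, each $T_i$ maps to the regular locus of $U_i$. In $\Pres^\reg$, all points of all the $U_i$ are regular. In $\Pres^\ex$, we require in addition that $T\to U$ be Cartesian and that $T_n\to U_n$ be a closed immersion.

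\begin{lemma}\label{lem:shrink}
The inclusions $\Pres^\ex(T)\subseteq\Pres^\reg(T)\subseteq\Pres^\circ(T)$ are weak equivalences, and these categories are nonempty.
\end{lemma}
\begin{proof}
Let $\mc A$ be $\Pres^\reg(T)$ or $\Pres^\circ(T)$, and let $\mc A'\subseteq\mc A$ be the full subcategory where $T_n\to U_n$ is a closed immersion. Fix a closed immersion $T_n\to\A^I$. The endofunctor $U\mapsto U\times\A^I$ of $\mc A$ lands in $\mc A'$ and maps to the identity. So $\mc A'\to\mc A$ is a weak equivalence.

Let $W\subseteq\mc A'$ consist of the maps which are equivalences on the last term; these are levelwise \'etale. It is admissible, and $\Pres^\ex(T)$ is closed under pullbacks along its morphisms in $W$. Given $U\in\mc A'$, use Lemma \ref{lem:lift}(ii) to lift $T\to U\times_{U_n}T_n$ to a map $U'\to U$ in $W$. Then $T\to U'$ is Cartesian, and each $T_i$ is closed in $U'_i$ and lies in the regular locus. Starting from the end of the chain, shrink each $U'_i$ with $i<n$ to a regular principal open neighborhood of $T_i$. The result lies in $\Pres^\ex(T)$, so Lemma \ref{lem:fractions}(i) applies.

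We prove nonemptiness by induction on $n$, the case $n=0$ being clear. Choose an object $U_1\to\dots\to U_n$ of $\Pres^\ex(T_1\to\dots\to T_n)$. Lemma \ref{lem:lift}(i) gives a smooth affine $U_1$-scheme $Y$ and a section $s$ of a vector bundle on $Y$, with an \'etale map $T_0\to Z(s)\times_{U_1}T_1$. Let $s_1,\dots,s_r$ generate the bundle, and let $U_0\subseteq Y\times\A^r$ be the zero locus of $s+\sum t_js_j$. It is smooth over $Y$. Setting $t=0$ gives a transversal map from $T$ to the regular chain $U_0\to U_1\times\A^r\to\dots\to U_n\times\A^r$.
\end{proof}

\begin{proposition}\label{prop:reg}
The category $\Pres^\reg(T)$ is weakly contractible.
\end{proposition}
\begin{proof}
Fix $V\in\Pres^\ex(T)$. We first observe that any $Z\in\Pres(T)$ which receives a map from $V$ lies in $\Pres^\circ(T)$. Let $\kappa$ be the residue field of a point of $T_i$. As $V$ is regular, the composite
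\[
\pi_1(L_{T_i/T_n}\otimes\kappa)\longrightarrow\pi_0(L_{Z_n/k}\otimes\kappa)\longrightarrow\pi_0(L_{V_n/k}\otimes\kappa)
\]
is injective. So the first map is injective, and its kernel is $\pi_1(L_{Z_i/k}\otimes\kappa)$.

Let $\mc B$ be the category of cospans $U\to Z\leftarrow V$ in $\Pres(T)$ with $U\in\Pres^\ex(T)$. The projection $\mc B\to\Pres^\ex(T)$ is a Cartesian fibration. By Lemma \ref{lem:lift}(iii), the levelwise pushout $U\sqcup_TV$ of affine schemes is a chain, and the maps to it from $U$ and $V$ are Cartesian and jointly surjective. A map out of it is therefore transversal if and only if its restrictions to $U$ and $V$ are. So the fiber of $\mc B$ over $U$ is $\Pres(U\sqcup_TV)$, which is weakly contractible by Proposition \ref{prop:poly}.

With Lemma \ref{lem:shrink}, this shows that the functor $\mc B\to\Pres^\circ(T)$ which remembers $U$ is a weak equivalence. By the first paragraph, the cospans themselves connect this functor to the constant functor at $V$ inside $\Pres^\circ(T)$. Hence $\Pres^\circ(T)$ is weakly contractible, and so is $\Pres^\reg(T)$.
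\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pres}]
Let $\mc R\subseteq\Tr_n^\aff$ be the full subcategory of regular chains over polynomial algebras, and let $\mc R'$ be the full subcategory spanned by $\mc R$ and $\Sm_n^\aff$. By Proposition \ref{prop:reg}, $\mc R$ is cofinal in both $\mc R'$ and $\Tr_n^\aff$. So $\mc R'$ is cofinal in $\Tr_n^\aff$, and it remains to show that $\Sm_n^\aff$ is cofinal in $\mc R'$.

An object $U=U^0\times\A^I$ of $\mc R$ is the cofiltered limit of the smooth chains $U^\lambda=U^0\times\A^\lambda$, for $\lambda\subseteq I$ finite. The maps $U\to U^\lambda$ are Cartesian and surjective, so a map out of $U^\lambda$ is transversal as soon as its restriction to $U$ is. By finite presentation, $U\downarrow\Sm_n^\aff$ is thus the filtered colimit of the categories $U^\lambda\downarrow\Sm_n^\aff$. Each of these has an initial object.
\end{proof}

\subsection{The Zariski topology}

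We return to a general base $S$. A \emph{cover} of a chain is a family of open subchains which is jointly surjective on every term. This defines topologies on $\Tr_n$ and $\Sm_n$. Simplicial operators and products with a fixed chain preserve covers and their intersections. Hence levelwise sheafification is a symmetric monoidal localization of $\PSh(\Tr_\bullet)$. We call the maps which it inverts \emph{local equivalences}.

\begin{corollary}\label{cor:local}
Let $i:\Sm_\bullet\to\Tr_\bullet$ be the inclusion. Then $i_!\ast\to\ast$ is a local equivalence.
\end{corollary}
\begin{proof}
We have $(i_!\ast)(T)=|T\downarrow\Sm_n|$. If $T$ lies over an open $S_0\subseteq S$, then the smooth chains over $S_0$ form a coreflective subcategory of $T\downarrow\Sm_n$. So we may assume that $S$ is affine.

Every chain is covered by affine chains, in which some terms may be empty. Therefore restriction to affine chains commutes with sheafification. It is also conservative on sheaves, as one sees by passing from affine chains to separated ones and then to arbitrary ones. So on both $\Tr_n$ and $\Sm_n$, a map of presheaves which is an equivalence on affine chains is a local equivalence.

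Let $M\in\PSh(\Sm_n)$ be the colimit of the presheaves represented by the objects of $\Sm_n^\aff$. Then $M\to\ast$ is a local equivalence. So is $i_!M\to i_!\ast$, because $i$ preserves covers and their intersections. Finally, $i_!M\to\ast$ is an equivalence on affine chains by Theorem \ref{thm:pres}.
\end{proof}

\section{Labeled spans}\label{sec:labels}

From now on, $\mc D:\Span(\mc C,E)\to\PrL$ is a lax symmetric monoidal functor.

\subsection{Labelings}

\begin{definition}
A \emph{labeling} is an algebra $P$ in $\PSh(\Ch_\bullet)$ such that the cores of the total categories $P_n$ form a complete Segal space.
\end{definition}

For a labeling $P$, the bisimplicial space $[n]\mapsto N(P_n^\op)$ satisfies the conditions of Theorem \ref{thm:juran}. Indeed, $P_n$ and $P_0$ are both right fibrations over $\mc C$ via the last vertex, so $P_n^\op\to P_0^\op$ is a left fibration. Each simplicial space in the $n$-direction is then a right fibration over the complete Segal space $P_\bullet^\simeq$, and so is a complete Segal space.

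Since $\Fact$ preserves products, we obtain a symmetric monoidal category $\Span^P$ with a factorization system, lying over $\Span^\ast=\Span(\mc C,Q)$. Its objects are pairs $(X,\xi)$ with $\xi\in P(X)$. A morphism $(X,\xi)\to(Y,\eta)$ is a span $X\xleftarrow{f}Z\to Y$ together with a point of $P(Z\to Y)$ whose vertices are $f^\ast\xi$ and $\eta$. Maps of labelings are the same as symmetric monoidal functors over $\Span(\mc C,Q)$ which preserve backward and forward morphisms.

\begin{example}\label{ex:Phi}
Let $\int\mc D\to\Span(\mc C,Q)$ be the symmetric monoidal coCartesian fibration classified by $\mc D$. It has a factorization system whose backward morphisms are the coCartesian lifts of backward spans, and whose forward morphisms are all lifts of forward spans. This restricts to the full subcategory of invertible objects, which is thus $\Span^\Phi$ for a labeling $\Phi$. We have $\Phi_0=\Pic\mc D$. A point of $\Phi(T_0\xrightarrow{q_1}\cdots\xrightarrow{q_n}T_n)$ consists of objects $A_i\in\Pic\mc D(T_i)$ and maps $q_{i!}A_{i-1}\to A_i$.

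Let $P$ be a labeling with $P_0$ grouplike. Then $\map_{\CAlg}(P,\Phi)$ is the space of symmetric monoidal functors $\Span^P\to\int\mc D$ over $\Span(\mc C,Q)$ which send backward morphisms to coCartesian ones. Such a functor lands in the invertible objects because it induces a map of presheaves of monoids $P_0\to\mc D^\simeq$.
\end{example}

\subsection{Removing the labels on objects}

Let $\delta:\PSh(\mc C)\to\PSh(\Ch_\bullet)$ be the left adjoint of $P\mapsto P_0$. It is given by left Kan extension along the constant chain functors, and it is symmetric monoidal. For an algebra $P$ with $G=P_0$ grouplike, define the algebra
\[
\bar P=P\otimes_{\delta G}\delta(\ast).
\]

\begin{lemma}\label{lem:quotient}
For an $n$-chain $T$, the last vertex and the quotient map give an equivalence $P(T)\simeq G(T_n)\times\bar P(T)$.
\end{lemma}
\begin{proof}
For $X\in\mc C$, a map of chains $T\to X\times U$ is Cartesian exactly when $T\to U$ is. Passing to colimits, we get $((\delta G)_n\otimes M)(T)\simeq G(T_n)\times M(T)$ for all $M\in\PSh(\Ch_n)$. Let $P_n^1(T)$ be the fiber of $P(T)\to G(T_n)$ over the unit. Since $G$ is grouplike, the action map $G(T_n)\times P^1_n(T)\to P(T)$ is an equivalence. So $P_n$ is the free $(\delta G)_n$-module on $P_n^1$, and $P_n^1\simeq\bar P_n$.
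\end{proof}

Put $F=\bar\Phi$. By the lemma, $F_0\simeq\ast$, and $F(q)$ is the space of classes $(\omega,\ q_!\omega\to1)$ on $q$. By the projection formula, sending $(A_i)$ to the objects $A_{i-1}\otimes q_i^\ast A_i^{-1}$ identifies $F(T)$ with $\prod_iF(q_i)$. The composite of classes on $r:Z\to X$ and $q:X\to Y$ is
\[
q_!r_!(\omega_r\otimes r^\ast\omega_q)\simeq q_!(r_!\omega_r\otimes\omega_q)\longrightarrow q_!\omega_q\longrightarrow1.
\]
A class on an identity morphism is invertible for this composition if and only if $\omega\to1$ is an equivalence, and such classes form a contractible space. Thus $F$ is a labeling, and $\Span^F$ is the category of spans with a class on the forward leg.

\begin{definition}\label{def:system}
A \emph{coherent system of fundamental classes} for $\mc D$ is a map of algebras $\ast\to F$. Equivalently, it is a symmetric monoidal section of $\Span^F\to\Span(\mc C,Q)$ which preserves backward morphisms.
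\end{definition}

\subsection{Twists and $K$-theory}

\begin{definition}
A \emph{twist} is an algebra $P$ in $\PSh(\Ch_\bullet)$ such that $P_0$ is grouplike and $P(T)\to P(T_n)$ is an equivalence for every chain $T$.
\end{definition}

By Lemma \ref{lem:quotient}, the second condition says that $\bar P\simeq\ast$. A twist is a labeling, because $P_\bullet^\simeq$ is a right fibration over the nerve of $Q$.

Following \cite[\S4.2]{Fis}, let $\Vect_Q(X)$ be the category of retractive schemes $X\xrightarrow{s}e\to X$ with $e\to X$ in $Q$. It is a co-Waldhausen category whose fibrations are the quasi-smooth maps. We write $K^Q(X)=\Omega|S_\bullet\Vect_Q(X)|$ for its $K$-theory.

\begin{proposition}\label{prop:twists}
The assignment $P\mapsto P_0$ lifts to an equivalence between the category of twists and the category of presheaves of $\mathbb E_\infty$-groups under $K^Q$. If $P$ corresponds to $c:K^Q\to G$ and $q:X\to Y$ lies in $Q$, then $P(q)$ is the space of triples
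\[
\big(\xi\in G(X),\ \eta\in G(Y),\ \xi\simeq q^\ast\eta+c(T_q)\big).
\]
\end{proposition}
\begin{proof}
Define a functor $\lambda$ from $\PSh(\Ch_\bullet)$ to simplicial presheaves on $\mc C$ in two steps. First left Kan extend along $\Ch_\bullet\to\Fun([\bullet],\mc C)$, and then restrict to constant diagrams. Both steps preserve colimits and are symmetric monoidal, the targets being Cartesian monoidal. Explicitly, $\lambda(P)_n(X)$ is the classifying space of the category of pairs $(T\in P_n,\ X\to T_0)$.

For $P=\ast$, the pairs for which $X\to T_n$ is an equivalence form a coreflective subgroupoid of this category. Hence the functor $T\mapsto(T_i\times_{T_j}X)_{i\le j}$ induces an equivalence $\lambda(\ast)(X)\simeq S_\bullet\Vect_Q(X)$. It is compatible with products and natural in $X$.

Let $\Lambda=|\lambda(-)|:\PSh(\Ch_\bullet)\to\PSh(\mc C)$, so that $\Lambda(\ast)\simeq BK^Q$ and $\Lambda\delta\simeq\id$. If $P$ is represented by an $n$-chain $T$, then $\lambda(P)_m=\coprod_{\alpha:[m]\to[n]}T_{\alpha(0)}$, and so $\Lambda P\simeq\colim_iT_i=T_n$. The right adjoint of $\Lambda$ therefore sends $M$ to $T\mapsto M(T_n)$. We get an adjunction between algebras in $\PSh(\Ch_\bullet)$ and presheaves of $\mathbb E_\infty$-monoids over $BK^Q$. Its right adjoint is given by
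\[
P^M(T)=\fib\big(M(T_n)\to BK^Q(T_n)\big),
\]
where the fiber is taken over the tautological point.

If $M$ is grouplike, then $P^M$ is a twist with $P_0^M=\fib(M\to BK^Q)$. If $P$ is a twist, then $BK^Q\simeq\Lambda\bar P$ is the quotient of $\Lambda P$ by the group $P_0$. So $\Lambda P$ is grouplike, and $P_0\to\Lambda P\to BK^Q$ is a fiber sequence. It follows that the unit $P\to P^{\Lambda P}$ is an equivalence in degree $0$, and hence an equivalence. The counit $\Lambda P^M\to M$ is then an equivalence on fibers over the connected base $BK^Q$, so it is an equivalence too. Finally, rotating fiber sequences identifies $\mathbb E_\infty$-groups over $BK^Q$ with $\mathbb E_\infty$-groups under $K^Q$.

The map $c$ is the monodromy of $\Lambda P\to BK^Q$. We fix its sign so that $c(e)=s^\ast\xi$, where $\xi$ is the first vertex of the point of $P(e\to X)$ with last vertex $0$. Base change of $q$ along itself shows that the point of $P(q)$ with last vertex $0$ has first vertex $c(T_q)$. The description of $P(q)$ follows by $G(Y)$-equivariance.
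\end{proof}

\section{Fundamental classes}\label{sec:classes}

In this section we assume (D1) and (D2). We use two standard consequences of (D2); see \cite[\S\S4.5--4.7]{HM}. First, $q^!$ commutes with pullback along smooth morphisms for every $q\in E$. Second, $j^!\simeq j^\ast$ for open immersions $j$, so that (D1) also gives descent for exceptional pullback.

\subsection{Pure classes}

\begin{definition}
A class on $q$ is \emph{pure} if its adjoint $\omega\to q^!1$ is an equivalence.
\end{definition}

Purity is Zariski local on the source and the target. If $q^!1$ is invertible, then the pure classes on $q$ form a contractible space. This is the case when $q$ is smooth, and then pure classes are stable under arbitrary base change. It is also the case when $q$ is a morphism of smooth $S$-schemes, since $q^!1$ is then the ratio of their dualizing objects. The adjoint of a composite class is
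\begin{equation}\label{eq:composite}
\omega_r\otimes r^\ast\omega_q\longrightarrow r^!1\otimes r^\ast\omega_q\simeq r^!\omega_q\longrightarrow r^!q^!1.
\end{equation}
So composition with a pure class on $q$ is an equivalence $F(r)\simeq F(qr)$ which preserves and detects purity.

The next lemma is a form of Verdier's diagonal trick; compare the trace--cycle theories of \cite{Zav}.

\begin{lemma}\label{lem:automatic}
In any coherent system of fundamental classes, the class of $q$ is pure if $q$ is smooth or is a morphism of smooth $S$-schemes.
\end{lemma}
\begin{proof}
Let $q:X\to Y$ be smooth, with diagonal $\Delta$ and projection $\pr:X\times_YX\to X$. Write $a:\omega_\Delta\to\Delta^!1$ and $b:\omega_{\pr}\to\pr^!1$ for the adjoints of their classes. Since $\pr^!1$ is invertible, we have $\Delta^!1\otimes\Delta^\ast\pr^!1\simeq1$. Thus $a$ and $\Delta^\ast b$ are maps between invertible objects. By \eqref{eq:composite}, their tensor product is the class of $\id_X$, which is an equivalence. Factoring $a\otimes\Delta^\ast b$ in both orders shows that $\Delta^\ast b$ has a left and a right inverse. The class of $\pr$ is the base change of the class of $q$, so by (D2) the map $\Delta^\ast b$ is the adjoint of the class of $q$. This proves the first case. The second follows from it by composing with the structure map to $S$.
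\end{proof}

\begin{lemma}\label{lem:transversal}
Let $q:X\to Y$ and $g:Y'\to Y$ be morphisms of smooth $S$-schemes. The base change along $g$ of a pure class on $q$ is pure on the smooth locus of $X\times_YY'$.
\end{lemma}
\begin{proof}
Factor $q$ as $X\to X\times Y\to Y$. The pure class on $q$ is the composite of the pure classes on the two factors, and the second of these stays pure under base change. So we may assume that $q$ is an immersion. Working locally, we may then assume that $X$ is the zero fiber of a smooth map $f:Y\to\A^r$.

Base change along a smooth map preserves purity. Hence our class is the base change along $f$ of the pure class on $\{0\}\to\A^r$, and its base change along $g$ is the base change of that class along $fg$. Now $X\times_YY'$ is the derived zero fiber of $fg$. So $fg$ is smooth in a neighborhood of the smooth locus of this fiber, and the claim follows.
\end{proof}

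\subsection{Transversal functoriality}

To apply Corollary \ref{cor:local}, we must be able to restrict classes along transversal maps, and not only along Cartesian ones.

\begin{proposition}\label{prop:tr}
There is an algebra $F^\tr$ in $\PSh(\Tr_\bullet)$ which restricts to $F$ on $\Ch_\bullet$ and has the following properties.
\begin{enumerate}
\item For $j:X'\to X$ \'etale, restriction along $(X'\to Y)\to(X\to Y)$ is composition with the pure class on $j$.
\item Each $F_n^\tr$ is a sheaf.
\item The restriction map $\map_{\CAlg}(\ast,F^\tr)\to\map_{\CAlg}(\ast,F)$ has a section.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\mc G_n=\Pull(\Tr_n;W_1,W_2)$, where $W_1$ consists of the Cartesian maps and $W_2$ of the levelwise \'etale maps. Both classes are admissible, every transversal map is a map of $W_2$ followed by one of $W_1$, and \'etale maps are $0$-truncated. By Theorem \ref{thm:LZ}, the natural map
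\[
\ac\diag\mc G_\bullet\longrightarrow\Tr_\bullet
\]
of simplicial symmetric monoidal categories is an equivalence.

An $(a,b)$-simplex of $\mc G_n$ is the same as a functor $[a]^\op\times[b]\times[n]\to\Span(\mc C,Q)$ which is backward in the first variable, forward in the other two, and \'etale in the second. Let $\mc F_n(a,b)$ be the space of such functors together with a lift to $\Span^F$ which is backward in the first variable and pure in the second.

We claim that a lift is freely determined by its restriction to $\{a\}\times\{b\}\times[n]$. By \eqref{eq:composite}, the pure classes on an \'etale map are its Cartesian lifts to the forward subcategory of $\Span^F$. This gives a unique extension to $\{a\}\times[b]\times[n]$. Base change then gives a unique extension in the first variable, and it preserves purity over \'etale maps. This proves the claim, so $\diag\mc F_n\to\diag\mc G_n$ is a right fibration.

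The construction is simplicial in $n$. Products of pure classes on \'etale maps are pure, so $\mc F_\bullet\to\mc G_\bullet$ is a map of commutative monoids. Since $\ac$ preserves finite products, Theorem \ref{thm:rasekh} shows that $F_\bullet^\tr=\ac\diag\mc F_\bullet$ is an algebra in $\PSh(\Tr_\bullet)$ whose pullback to $\diag\mc G_\bullet$ is $\diag\mc F_\bullet$. Setting $b=0$ identifies its restriction to $\Ch_\bullet$ with $F$, and (i) holds by construction.

For (ii), the Segal condition reduces us to $n=1$. Fix $q:T_0\to T_1$, and let $U_0\to U_1$ be an open subchain. The restriction $F^\tr(U_0\to T_1)\to F^\tr(U_0\to U_1)$ is an equivalence by \eqref{eq:composite}. So on open subchains, $F_1^\tr$ is pulled back from the presheaf $U_0\mapsto F^\tr(U_0\to T_1)$ on $T_0$. This is the presheaf of invertible objects with a map to $(q^!1)|_{U_0}$, which is a sheaf by (D1).

For (iii), a coherent system is pure on \'etale maps by Lemma \ref{lem:automatic}. Composition with it therefore defines a section of $\mc F_\bullet\to\mc G_\bullet$, and hence a map $\ast\to F^\tr$. This is natural in the system, and setting $b=0$ recovers the system.
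\end{proof}

\subsection{Existence and uniqueness}

\begin{theorem}\label{thm:classes}
If $\mc D$ satisfies \textup{(D1)} and \textup{(D2)}, then $\map_{\CAlg}(\ast,F)$ is contractible.
\end{theorem}
\begin{proof}
By Proposition \ref{prop:tr}(iii), this space is a retract of $\map_{\CAlg}(\ast,F^\tr)$. By Proposition \ref{prop:tr}(ii) and Corollary \ref{cor:local},
\begin{equation}\label{eq:restrict}
\map_{\CAlg}(\ast,F^\tr)\simeq\map_{\CAlg}(i_!\ast,F^\tr)\simeq\map_{\CAlg}(\ast,i^\ast F^\tr).
\end{equation}
For $U\in\Sm_n$, let $F^{\mathrm{pure}}(U)\subseteq F^\tr(U)$ be the union of the components in which each arrow of $U$ carries a pure class. This space is contractible. Pure classes compose, so these subspaces are preserved by the simplicial operators. They are preserved by transversal maps, by Lemma \ref{lem:transversal} and Proposition \ref{prop:tr}(i), because an \'etale map from a smooth scheme lands in the smooth locus. They are preserved by products, because $q\times q'$ is a composite of base changes of $q$ and $q'$ along smooth maps.

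Thus $F^{\mathrm{pure}}$ is a subalgebra of $i^\ast F^\tr$ which is equivalent to $\ast$. By \eqref{eq:restrict}, every algebra map $\ast\to i^\ast F^\tr$ extends to $\Tr_\bullet$ and so yields a coherent system. By Lemma \ref{lem:automatic}, it factors through $F^{\mathrm{pure}}$. Hence the spaces in \eqref{eq:restrict} are contractible.
\end{proof}

Write $(\omega_q,\tau_q)$ for the resulting class on $q$. By Lemma \ref{lem:quotient}, the algebra $P^\omega=\Phi\times_F\ast$ is a twist. By Proposition \ref{prop:twists}, it corresponds to a map
\[
\omega:K^Q\longrightarrow\Pic\mc D,\qquad e\longmapsto s^\ast\omega_{e\to X},
\]
with $\omega(T_q)\simeq\omega_q$. When $\pi:e\to X$ is smooth, $\omega(e)\simeq s^\ast\pi^!1$ is the Thom twist of \cite{Fis}.

\begin{corollary}\label{cor:maps}
Let $P$ be the twist attached to $c:K^Q\to G$. Then $\map_{\CAlg}(P,\Phi)\simeq\map_{K^Q/}(G,\Pic\mc D)$.
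\end{corollary}
\begin{proof}
Since $F_0\simeq\ast$, there is a unique algebra map $\delta G\to F$. Hence $\map_{\CAlg}(P,F)\simeq\map_{\CAlg}(\bar P,F)$, which is contractible by Theorem \ref{thm:classes}. It follows that $\map_{\CAlg}(P,\Phi)\simeq\map_{\CAlg}(P,P^\omega)$, and Proposition \ref{prop:twists} applies.
\end{proof}

\begin{remark}\label{rem:compare}
Suppose that one has classes on quasi-smooth morphisms which are pure for morphisms of smooth $S$-schemes and are compatible, up to unspecified isomorphism, with base change and \'etale restriction. By Theorem \ref{thm:pres}, they are isomorphic to $(\omega_q,\tau_q)$ whenever $q$ is a morphism of affine schemes over an affine open of $S$. This applies to the usual classes in $\SH$ \cite{DJK,Kha19}. We do not need, and do not prove, a comparison for general $q$.
\end{remark}

\section{Thom twists}\label{sec:thom}

Let $\Perf^{[0,1]}(X)$ be the exact category of perfect complexes of Tor-amplitude in $[0,1]$, and let $K'(X)$ be its $K$-theory. For an affine scheme $X$, the inclusions of finite projective modules into $\Perf^{[0,1]}(X)$ and into $\Perf(X)$ are equivalences on connective $K$-theory. These are the resolution theorem and the theorem of the heart for weight structures; see \cite{SW,Fon}. So $K'\to K$ is an equivalence after Zariski sheafification.

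There are exact functors, natural in $X$,
\[
L:\Vect_Q(X)\rightleftarrows\Perf^{[0,1]}(X)^\op:V,\qquad L(e)=s^\ast L_{e/X},\quad V(M)=\Spec\Sym M,
\]
and $LV\simeq\id$. We also write $L$ for the induced map $K^Q\to K$. It sends $T_q$ to $L_q$.

\begin{theorem}\label{thm:thom}
Let $G$ be a Zariski sheaf of $\mathbb E_\infty$-groups on $\mc C$ such that $G(X)\to G(X\times\A^1)$ is a monomorphism for all $X$. Then $L^\ast:\map(K,G)\to\map(K^Q,G)$ is an equivalence.
\end{theorem}

The proof is by deformation to the normal bundle, as in the known computations of the dualizing object of a single smooth morphism \cite{Ayo,CS,Zav}. We use its description as a Weil restriction, due to Hekking--Khan--Rydh \cite{HKR}, which makes its functoriality evident.

\begin{lemma}\label{lem:deformation}
There is an exact functor $H:\Vect_Q(X)\to\Vect_Q(X\times\A^1)$, natural in $X$, whose restrictions to $t=1$ and $t=0$ are $\id$ and $VL$. It satisfies $H(\A^1)\simeq\A^1$.
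\end{lemma}
\begin{proof}
For $\Spec R\to X\times\A^1$, write $R/t=R\otimes_{\mathbb Z[t]}\mathbb Z$ and set
\[
H(e)(R)=\fib\big(e(R)\to e(R/t)\big).
\]
Here points of $e$ are taken over $X$, and the fiber is taken over $s$. This construction preserves limits and commutes with base change in $X$. We have $H(\A^1)(R)=\fib(R\to R/t)\simeq R$. Where $t$ is invertible, $H(e)$ is $e\times\mathbb G_m$. Where $t=0$, the ring $R/t$ is the split square-zero extension $R\oplus R[1]$, and so
\[
H(e)(R)\simeq\Omega\map(L(e)\otimes R,R[1])\simeq VL(e)(R).
\]

We check that $H(e)$ is a quasi-separated scheme. It is a Zariski sheaf, so we may work locally on $X$. We may thus assume that $X$ is affine and that $s$ lands in an affine open $U\subseteq e$. A pointed affine $X$-scheme is built from $\A^1$ by limits, so $H(U)$ is affine. The open subfunctors $H(U)$ and $e\times\mathbb G_m$ cover $H(e)$ and meet in the affine scheme $U\times\mathbb G_m$, as required.

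The functor $H(e)$ commutes with filtered colimits, so it is locally of finite presentation. Quasi-smoothness of a map $H(e)\to H(e')$ can therefore be checked over $\mathbb G_m$ and over $0$. It holds there whenever $e\to e'$ is quasi-smooth. Thus $H$ is exact.
\end{proof}

\begin{lemma}\label{lem:generator}
For $e\in\Vect_Q(X)$, the class $[e]\in\pi_0K^Q(X)$ is Zariski locally on $X$ a multiple of $[\A^1]$.
\end{lemma}
\begin{proof}
If $e$ is \'etale over $X$, then $s$ is a fibration with zero source and zero fiber, so $[e]=0$. Hence $[e']=[e]$ for every pointed \'etale map $e'\to e$. Locally on $X$, an open neighborhood of the section in a general $e$ is the fiber of a pointed map $U\to\A^r$, with $U$ a pointed open in $\A^m$. This map is a fibration, so $[e]=(m-r)[\A^1]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:thom}]
Since $G$ is a sheaf, we may replace $K$ by $K'$. As $LV\simeq\id$, it suffices to show that precomposition with $VL$ is homotopic to the identity on $\map(K^Q,G)$. Let $G^{\A^1}=G(-\times\A^1)$, and consider
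\[
\map(K^Q,G)\longrightarrow\map(K^Q,G^{\A^1}),\qquad c\longmapsto c\circ H.
\]
By Lemmas \ref{lem:deformation} and \ref{lem:generator}, each $c(H(e))$ lies locally on $X$ in the subsheaf $G\subseteq G^{\A^1}$, and hence lies in it. So the displayed map factors through the union of components $\map(K^Q,G)\subseteq\map(K^Q,G^{\A^1})$. On these components, evaluation at $0$ and evaluation at $1$ are both the identity. Thus $c\mapsto c\circ VL$ is homotopic to $c\mapsto c$.
\end{proof}

\section{The coherent six operations}\label{sec:xi}

\subsection{Construction}

Fix $c:K^Q\to G$. Let $P$ be the associated twist, let $\Gamma=\Span^P$, and let $\pi:\Gamma\to\Corr$ be the projection. Put $\mc V=\Fun(\Corr,\Cat)$. We will construct $\Xi^G$ from the free modules over a commutative algebra in $\mc V$.

The target functor $\Fun([1],\Gamma)\to\Gamma$ classifies a commutative algebra $\mathsf W$ in $\Fun(\Gamma,\Cat)$, with $\mathsf W(x)=\Gamma_{/x}$. Taking the forward part of an arrow is a symmetric monoidal reflection of $\Fun([1],\Gamma)$ onto the forward arrows, relative to the target. It gives a map of algebras $\mathsf W\to\mathsf W'$, which at each $x$ is the localization of $\Gamma_{/x}$ at the backward morphisms. This is the envelope construction of \cite{BHS}.

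A backward morphism $\gamma:x\to x'$ defines an arrow $\gamma\to\id_{x'}$ in $\mathsf W(x')$. The images of these arrows under the transition functors of $\mathsf W$ are exactly the arrows that we invert. So in $\Fun(\Gamma,\Cat)$ we have
\begin{equation}\label{eq:pushout}
\mathsf W'\simeq\mathsf W\ \sqcup_{\coprod_\gamma[1]\times h^{x'}}\ \textstyle\coprod_\gamma h^{x'}.
\end{equation}

\begin{definition}
Let $\mathsf A=\pi_!\mathsf W'\in\CAlg(\mc V)$. We define $\Xi^G$ to be the opposite of the full sub-$2$-category of $\Mod_{\mathsf A}(\mc V)$ on the free modules $h^X\otimes\mathsf A$, for $X\in\mc C$. We write $\Xi$ for $\Xi^K$, formed with respect to $L:K^Q\to K$.
\end{definition}

Here only $1$-morphisms are reversed. These free modules are closed under tensor products, so $\Xi^G$ is symmetric monoidal. It receives an essentially surjective symmetric monoidal functor from $\Corr$.

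\begin{proposition}\label{prop:homs}
The objects of $\Xi^G(X,Y)$ are the spans $X\leftarrow(Z,\xi)\to Y$ with $Z\to Y$ in $E$ and $\xi\in G(Z)$. The morphisms $(Z,\xi)\to(Z',\xi')$ are the spans $Z\xleftarrow{p}T\xrightarrow{q}Z'$ over $X\times Y$, with $p$ proper and $q$ quasi-smooth, together with a path $p^\ast\xi\simeq q^\ast\xi'+c(T_q)$. They compose as in $\Gamma$. Composites and tensor products of labeled spans are those of spans, with the external sum of the labels. The functor $\Corr\to\Xi^G$ labels each span by $0$.
\end{proposition}
\begin{proof}
By the Yoneda lemma, $\Xi^G(X,Y)=(h^X\otimes\mathsf A)(Y)$. Consider first
\[
\mc N=(h^X\otimes\pi_!\mathsf W)(Y)\simeq\int^{x\in\Gamma}\Corr(X\times\pi x,Y)\times\Gamma_{/x}.
\]
By \S\ref{subsec:day}, this is the Cartesian unstraightening of $x\mapsto\Corr(X\times\pi x,Y)$. An object of $\mc N$ is a pair $(x,\varphi)$, where $x=(B,\xi)\in\Gamma$ and $\varphi$ is a span $X\times B\leftarrow Z\to Y$. A morphism $(x,\varphi)\to(x',\varphi')$ consists of $\gamma:x\to x'$ and a $2$-morphism $\varphi\to\varphi'\circ(X\times\pi\gamma)$. By \eqref{eq:pushout}, $\Xi^G(X,Y)$ is the localization of $\mc N$ at the Cartesian lifts of backward morphisms.

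Call $(x,\varphi)$ \emph{reduced} if $Z\to B$ is an equivalence. The reduced objects are exactly the labeled spans. For any $(x,\varphi)$, the backward morphism $(B,\xi)\to(Z,\xi|_Z)$ has a Cartesian lift $u$ from $(x,\varphi)$ to the labeled span $(Z,\xi|_Z)$.

We compute the maps from $(x,\varphi)$ to a labeled span $(Z',\xi')$. The morphism $\gamma$ is a span $B\leftarrow T\xrightarrow{q}Z'$ with a path $\xi|_T\simeq q^\ast\xi'+c(T_q)$, by Proposition \ref{prop:twists}. The composite $\varphi'\circ(X\times\pi\gamma)$ is the span $X\times B\leftarrow T\to Y$. So the $2$-morphism is a proper map $T\to Z$ over $X\times B\times Y$. The map $T\to B$ is then determined by $T\to Z$, and what remains is the data in the statement for the labeled spans $(Z,\xi|_Z)$ and $(Z',\xi')$.

This describes the full subcategory of reduced objects, and it shows that $u$ is a reflection onto it. A Cartesian lift of a backward morphism changes neither $Z$ nor $\xi|_Z$, so the reflection inverts it. Since each $u$ is itself such a lift, the localization of $\mc N$ is the subcategory of reduced objects.

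Composition and tensor product of maps of free modules are induced by the multiplication of $\mathsf A$, and hence by the tensor product of $\Gamma$. For instance, the composite of $(x,\varphi)$ and $(x',\varphi')$ is $(x\otimes x',\ \varphi'\circ(\varphi\times\pi x'))$. For labeled spans, its reflection is $Z\times_YZ'$ with the external sum of the labels. Tensor products are computed in the same way. The unit of $\mathsf A$ comes from the object $(S,0)$ of $\Gamma$, which gives the last assertion.
\end{proof}

\subsection{Main result}

\begin{theorem}\label{thm:classification}
Let $\mc D:\Corr\to\PrL$ be a lax symmetric monoidal functor satisfying \textup{(D1)} and \textup{(D2)}. The space of its extensions to a lax symmetric monoidal functor $\Xi^G\to\PrL$ is equivalent to $\map_{K^Q/}(G,\Pic\mc D)$. The extension attached to $\theta:G\to\Pic\mc D$ sends $X\xleftarrow{f}(Z,\xi)\xrightarrow{g}Y$ to $g_!(f^\ast(-)\otimes\theta(\xi))$. On $2$-morphisms it is given by the units $\id\to p_!p^\ast$ and the classes $\tau_q$.
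\end{theorem}
\begin{proof}
We first consider extensions with values in $\Cat$. The inclusion of the free modules induces a colimit-preserving, $\Cat$-linear, symmetric monoidal functor
\[
\Fun(\Xi^G,\Cat)\longrightarrow\Mod_{\mathsf A}(\mc V)
\]
under $\mc V$. Its right adjoint is given by evaluating modules at the objects of $\mc C$, so it is conservative and preserves weighted colimits. The unit is an equivalence on corepresentable functors, and hence everywhere. So this functor is an equivalence. Passing to commutative algebras, we see that the space of extensions of $\mc D$ is
\[
\map_{\CAlg}(\mathsf A,\mc D)\simeq\map_{\CAlg}(\mathsf W',\mc D\circ\pi).
\]

The free coCartesian fibration construction preserves products. Algebra maps $\mathsf W\to\mc D\circ\pi$ are therefore the same as symmetric monoidal functors $\sigma:\Gamma\to\int\mc D$ over $\Span(\mc C,Q)$. Such a map sends the arrow $\gamma\to\id_{x'}$ to $\mc D(\pi\gamma)(\sigma x)\to\sigma x'$. So it factors through the localization $\mathsf W'$, necessarily uniquely, if and only if $\sigma$ takes backward morphisms to coCartesian ones. By Example \ref{ex:Phi}, the space of extensions is thus $\map_{\CAlg}(P,\Phi)$. By Corollary \ref{cor:maps}, this is $\map_{K^Q/}(G,\Pic\mc D)$.

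Under these equivalences, $\sigma(B,\xi)=\theta(\xi)$, and $\sigma$ acts on forward morphisms by the classes $\tau_q$. An object $(x,\varphi)$ of $\mc N$ acts by the functor $\mc D(\varphi)(-\boxtimes\sigma x)$. A morphism of $\mc N$ acts by the image under $\mc D$ of its $2$-morphism, followed by $\sigma(\gamma)$. For reduced objects these are the stated formulas. In particular, every $1$-morphism is sent to a colimit-preserving functor. The lax monoidal structure maps are those of $\mc D$, so every extension takes values in $\PrL$.
\end{proof}

\begin{corollary}\label{cor:main}
If $\mc D$ also satisfies \textup{(D3)}, then the space of its extensions to $\Xi$ is contractible, and the extension has properties \textup{(i)--(iii)} of Theorem \ref{thm:A}.
\end{corollary}
\begin{proof}
By (D1) and (D3), the presheaf $\Pic\mc D$ satisfies the hypotheses of Theorem \ref{thm:thom}. The space $\map_{K^Q/}(K,\Pic\mc D)$ is the fiber of $L^\ast$ over $\omega$, so it is contractible. Let $\Th$ be its point. Then $\Th(M)\simeq\omega(VM)$ for $M\in\Perf^{[0,1]}$, and $\Th(L_q)\simeq\omega_q$. The three properties follow from Theorem \ref{thm:classification} and Lemma \ref{lem:automatic}.
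\end{proof}

\subsection{Motivic spectra}

Six functor formalisms are usually built first on the sub-$2$-category $\Corr_0\subseteq\Corr$ of quasi-compact schemes and spans whose forward leg is separated and of finite type. The standard extension procedure \cite[\S3.4]{HM} also works for $2$-categories, as we now check.

\begin{lemma}\label{lem:extend}
Let $\mc D:\Corr_0\to\PrL$ be a lax symmetric monoidal functor satisfying \textup{(D1)--(D3)} for the objects and morphisms of $\Corr_0$. Then $\mc D$ extends canonically to a lax symmetric monoidal functor on $\Corr$ satisfying \textup{(D1)--(D3)}.
\end{lemma}
\begin{proof}
Let $\Corr_1\subseteq\Corr$ have all objects, but only the spans whose forward leg is separated and of finite type. For $X\in\Corr_1$, the restriction of $h^X$ to $\Corr_0$ is the filtered colimit of the $h^{X_0}$ over the quasi-compact opens $X_0\subseteq X$. So $X\mapsto h^X|_{\Corr_0}$ is symmetric monoidal. Mapping into the algebra $\mc D$ extends it to a lax symmetric monoidal functor on $\Corr_1$, with $\mc D(X)=\lim\mc D(X_0)$. Colimits in this limit are computed termwise, so the extension takes values in $\PrL$.

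Next we take the left Kan extension, with values in $\PrL$, along the symmetric monoidal functor $\Corr_1\to\Corr$. This operation is symmetric monoidal for Day convolution, so it preserves lax symmetric monoidal functors. We must show that it does not change the values. Fix $Y$, and let $J$ be the category of $Y$-schemes locally of finite type and separated $Y$-morphisms of finite type. Then
\[
\colim_{Y'\in J}\Corr_1(X,Y')\simeq\Corr(X,Y).
\]
This holds levelwise on nerves: the fiber over a string $Z_0\leftarrow\dots\leftarrow Z_m$ of proper maps is $|J_{Z_0/}|\simeq\ast$. So the Kan extension has value $\colim_J\mc D(Y')$ at $Y$, which is the limit of the $\mc D(Y')$ along exceptional pullbacks.

Any morphism from an affine scheme to a quasi-separated scheme is quasi-compact and separated. By Zariski descent, $\mc D(Y')$ is therefore the limit of $\mc D(Z)$ over all affine $Z$ of finite type over $Y'$. Thus our diagram is right Kan extended from the affine objects of $J$. Applying the same formula to $Y'=Y$ shows that its limit is $\mc D(Y)$.

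Finally, (D1) and (D3) pass to the limits above, and cohomological smoothness is Zariski local on the source and the target \cite[\S4.5]{HM}.
\end{proof}

\begin{corollary}\label{cor:SH}
The six functor formalism $\SH$ on $\Corr$ extends uniquely to a lax symmetric monoidal functor $\Xi\to\PrL$.
\end{corollary}
\begin{proof}
On classical quasi-compact quasi-separated schemes, $\SH$ satisfies base change and the projection formula for open immersions and for proper morphisms, together with the support property. It also satisfies Zariski descent, purity for smooth morphisms and $\A^1$-invariance; see \cite{Ayo,CD,Kha21}. By Nagata compactification and \cite[Theorem B]{CLL}, it is thus a lax symmetric monoidal functor on the classical version of $\Corr_0$. Classical truncation preserves fiber products and does not change $\SH$ \cite{Kha21}. So $\SH$ is a lax symmetric monoidal functor on $\Corr_0$ satisfying (D1)--(D3). Lemma \ref{lem:extend} defines it on $\Corr$, and Corollary \ref{cor:main} applies.
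\end{proof}

\end{document}
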